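\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}

\title{Random triangular Burnside groups below density one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gruber and Mackay that random
triangular $n$-periodic groups are infinite for large $n$. Their result covers
densities below $0.383\ldots$, and our argument covers all densities below
$1/2$, which answers their question. We obtain the necessary uniform
acylindricity by enlarging a geodesic to a bounded subcomplex with as few edges
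as possible relative to its faces, and showing that no parallel geodesic can
avoid this subcomplex.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Random groups in the density models of Gromov~\cite{Gro93} and
\.Zuk~\cite{Zuk03} are infinite and hyperbolic below density $\frac12$, and have
at most two elements above it; see Ollivier's survey~\cite{Oll05}. Gruber and
Mackay~\cite{GM21} began the study of the corresponding problem for groups of a
fixed exponent $n$, using the following model. We write $G^n$ for the subgroup
of $G$ generated by all $n$-th powers.

\begin{definition}\label{def:model}
Fix a \emph{density} $d\in(0,1)$. Let $S$ be a set of $m$ generators, and let
$R=(r_i)_{i\in I}$ consist of $\lfloor(2m-1)^{3d}\rfloor$ independent, uniformly
distributed, cyclically reduced words of length $3$. Then
$G=\langle S\mid R\rangle$ is a \emph{random triangular group} and $G/G^n$ is a
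\emph{random triangular $n$-periodic group}. An event holds
\emph{asymptotically almost surely (a.a.s.)} if its probability tends to $1$ as
$m\to\infty$.
\end{definition}

The main theorem of \cite{GM21} is the case
$d_0<(11-\sqrt{41})/12\approx0.38307$ of the next statement. The general case is
\cite[Question~1.6]{GM21}, to which we know of no earlier answer.

\begin{theorem}\label{thm:main}
Let $0<d_0<\frac12$. There is $n_0=n_0(d_0)$ such that, whenever $n\geq n_0$ and
$0<d\leq d_0$, a random triangular $n$-periodic group at density $d$ is a.a.s.\
infinite.
\end{theorem}

The bound $\frac12$ is optimal, since $G$ itself collapses at higher densities.
Above density $\frac13$, random triangular groups a.a.s.\ have property (T)
\cite{Zuk03,KK13} and the fixed point properties $FL^p$ for $p$ in any given
bounded range \cite{DM19}. These properties pass to quotients, so
\cite[Corollary~1.3]{GM21} extends as well.

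\begin{corollary}
Let $\frac13<d<\frac12$, $n\geq n_0(d)$ and $1<p_0<\infty$. A.a.s.\ a random
triangular $n$-periodic group at density $d$ is an infinite group with property
\textup{(T)} and with property $FL^p$ for all $p\in(1,p_0]$.
\end{corollary}

Theorem~\ref{thm:main} implies that there are infinite finitely generated groups
of every large exponent, so any proof needs some input from the theory of
Burnside groups. We use the same input as \cite[Theorem~1.4]{GM21}. It is due to
Coulon--Gruber for odd exponents and to Coulon for even ones, and builds on work
of Delzant--Gromov~\cite{DG08}. Throughout, $\delta$-hyperbolic means that
geodesic triangles are $\delta$-slim. If $G$ acts on a metric space $X$, put
\[
 G_{x,y,\rho}=\{g\in G: d_X(x,gx)\leq\rho,\ d_X(y,gy)\leq\rho\}.
\]

\begin{theorem}[{\cite[Proposition~4.1]{CG19}, \cite[Theorem~5.7]{Cou18}}]
\label{thm:burnside}
For all $\delta,L,N>0$ there is $n_0$ with the following property. Let $G$ be a
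finitely generated, torsion-free, non-cyclic group with a $\delta$-hyperbolic
Cayley graph $X$. If $|G_{x,y,800\delta}|\leq N$ for all $x,y\in X$ with
$d_X(x,y)\geq L$, then $G/G^n$ is infinite for every $n\geq n_0$.
\end{theorem}

It is classical that at densities $d\leq d_0<\frac12$ a random triangular group
is a.a.s.\ torsion-free, non-cyclic and $\delta$-hyperbolic with
$\delta=\delta(d_0)$; see Theorem~\ref{thm:classical}. The difficulty is to find
$L$ and $N$ that do not grow with $m$. Thus Theorem~\ref{thm:main} follows from
Theorem~\ref{thm:burnside} and the case $\rho=800\delta$ of the next result,
whose proof occupies the rest of the paper.

\begin{theorem}\label{thm:acyl}
Let $0<d_0<\frac12$ and $\rho>0$. There are $L$ and $N$, depending only on $d_0$
and $\rho$, with the following property. At each density $d\leq d_0$, a random
triangular group $G$ with Cayley graph $X$ a.a.s.\ satisfies
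$|G_{x,y,\rho}|\leq N$ for all $x,y\in X$ with $d_X(x,y)\geq L$.
\end{theorem}

Gruber and Mackay prove this in their range of densities by bounding the number
of disjoint parallel translates of a geodesic. They glue together van Kampen
diagrams for all pairs of translates, and compare two estimates for how far the
resulting complex is from being reduced. One estimate requires an isoperimetric
inequality for non-reduced complexes. The other requires many triangles in each
diagram to touch both geodesics, and this restricts the density.
Tsai~\cite{Tsa24} later bounded the number of parallel geodesics in Gromov's
model at densities below $\frac16$, also by determining the shape of the
diagrams between them.

We need neither non-reduced complexes nor any information on the shape of
diagrams. A union bound shows that small subcomplexes of the Cayley complex have
at least $\frac32+2\eps$ edges per face, for some $\eps=\eps(d_0)>0$. Given a
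geodesic $\gamma$, we choose a small subcomplex containing $\gamma$ that
minimises
\[
 \#\{\text{edges}\}-\bigl(\tfrac32+\eps\bigr)\,\#\{\text{faces}\}.
\]
One double count then shows that every geodesic parallel to $\gamma$ has an edge
in this subcomplex.

\begin{remark}
Minimising a quantity of this kind is a device borrowed from the closure
operations in Hrushovski's predimension constructions~\cite{Hru93} and in the
work of Shelah--Spencer on sparse random graphs~\cite{SS88}. The reduction to
uniform acylindricity, and the idea of counting group elements by recording
where translates of a geodesic collide, are taken from \cite{GM21}. The new step
is Proposition~\ref{prop:trap}. The only results we quote in proving
Theorem~\ref{thm:main} are Theorems~\ref{thm:burnside} and~\ref{thm:classical},
both of which \cite{GM21} also quotes from the literature.
\end{remark}

\section{Isoperimetric inequalities and sparsity}\label{sec-isop}

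A \emph{triangular complex} is a combinatorial $2$--complex in which every
$2$--cell, or \emph{face}, is attached along a closed path of three edges, its
\emph{sides}. Loops and multiple edges are allowed, and distances are measured
in the $1$--skeleton. For a set $F$ of faces, $E(F)$ is the set of edges that
occur as sides of faces in $F$.

All chains have coefficients in $\Z/2\Z$, and we identify a chain with its
support. So $+$ is symmetric difference, $|\cdot|$ is cardinality, and
$\partial F$ is the set of edges that occur an odd number of times as sides of
faces in $F$. An edge path gives a $1$--chain, the sum of its edges.

The \emph{Cayley complex} of $G=\langle S\mid R\rangle$ is the universal cover
of the presentation complex. Its $1$--skeleton is the Cayley graph. Its edges
are labelled by $S$ and its faces by $I$, and $G$ permutes the edges freely.

The following facts go back to Gromov and \.Zuk. For the constants see
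Ollivier \cite[Theorem~2, Corollary~3]{Oll07}; for the last item see
\cite[V.d]{Oll05}; and for the passage from Gromov's model to the triangular one
see \cite[Section~3]{ALS15}.

\begin{theorem}\label{thm:classical}
For a random triangular group $G$ at density $d<\frac12$, a.a.s.
\begin{enumerate}
\item every word of length $k$ that is trivial in $G$ bounds a van Kampen
diagram with at most $k/(1-2d)$ faces;
\item the Cayley graph is $12/(1-2d)$-hyperbolic;
\item $G$ is torsion-free and not cyclic.
\end{enumerate}
\end{theorem}

We isolate the two properties of the Cayley complex that drive the argument.

\begin{lemma}\label{lem:sparse}
Let $0<d\leq d_0<\frac12$ and $M>0$, and put $\eps=\frac34(1-2d_0)$. A.a.s.\ the
Cayley complex of a random triangular group at density $d$ satisfies:
\begin{itemize}
\item[(I)] the $1$--chain of any closed edge path of length $k$ equals
$\partial C$ for some set $C$ of at most $k/\eps$ faces;
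\item[(S)] every set $F$ of at most $M$ faces has
$|E(F)|\geq(\frac32+2\eps)|F|$.
\end{itemize}
\end{lemma}

Property (S) is a form of the non-planar isoperimetric inequality; compare
Odrzyg\'o\'zd\'z~\cite{Odr21} and \cite[Theorem~2.6]{GM21}. We prove it
directly. Sorting the relators by multiplicity, as we do below, is an idea from
\cite[V.b]{Oll05}.

\begin{proof}
For (I), map the diagram of Theorem~\ref{thm:classical}(1) to the Cayley complex,
let $C$ be the sum of the images of its faces, and note that $\eps\leq1-2d$.

For (S), put $\alpha=\frac32+2\eps=3(1-d_0)$. For $T\subset I$, let $S(T)$ be the
set of generators $s$ such that $s$ or $s^{-1}$ occurs in some $r_i$ with
$i\in T$. We claim that a.a.s.
\begin{equation}\label{eq:letters}
 |S(T)|\geq\alpha|T|\quad\text{for all $T\subset I$ with $|T|\leq M$.}
\end{equation}
Fix positive integers $t\leq M$ and $v<\alpha t$. There are at least $m^3$
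cyclically reduced words of length $3$, and at most $(2v)^3$ of them are words in
$v$ given generators. So the probability that some $T$ has $|T|=t$ and
$|S(T)|=v$ is at most
\[
 (2m)^{3dt}\cdot m^v\cdot\Bigl(\frac{(2v)^3}{m^3}\Bigr)^{t}
 =O(m^{v-\alpha t}),
\]
which tends to $0$. There are only finitely many pairs $(t,v)$, so the claim
follows.

Assume \eqref{eq:letters}, and let $F$ be a set of at most $M$ faces. Let $a_i$
be the number of faces in $F$ labelled $i$, and $b_s$ the number of edges in
$E(F)$ labelled $s$. If the $p$-th letter of $r_i$ is $s^{\pm1}$, then
$b_s\geq a_i$, because distinct lifts of a face to a covering space have distinct
$p$-th sides. For $j\geq1$ put $T_j=\{i:a_i\geq j\}$. Then $|T_j|\leq M$, and
$b_s\geq j$ for all $s\in S(T_j)$. Hence
\[
 |E(F)|=\sum_{j\geq1}|\{s:b_s\geq j\}|\geq\sum_{j\geq1}|S(T_j)|
 \geq\alpha\sum_{j\geq1}|T_j|=\alpha|F|.\qedhere
\]
\end{proof}

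\section{Trapping geodesics}\label{sec-trap}

We now show that a single bounded set of edges meets all the geodesics parallel
to a given one. The statement involves neither probability nor a group.

\begin{proposition}\label{prop:trap}
Let $\eps,r>0$, let $\ell>r+\frac{3r}{2\eps}$ be an integer, and put
$M=5\ell/\eps$. In a triangular complex satisfying \textup{(I)} and
\textup{(S)}, let $\gamma$ be a geodesic edge path of length $\ell$ from $u$ to
$w$. Then there is a set $Y$ of at most $(1+3/\eps)\ell$ edges such that every
geodesic edge path of length $\ell$ that starts within distance $r$ of $u$ and
ends within distance $r$ of $w$ has an edge in $Y$.
\end{proposition}

\begin{remark}
To see where the constant $\frac32$ comes from, glue a long strip of triangles
to $\gamma$ along one side. This creates a parallel geodesic at a cost of about
three new edges for every two new faces. So a bound of exactly $\frac32$ edges
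per face would allow any number of such strips.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:acyl}]
Put $\eps=\frac34(1-2d_0)$, $\delta=12/(1-2d_0)$ and $r=3\rho+4\delta$. Choose
$\ell$ and $M$ as in Proposition~\ref{prop:trap}, and set
\[
 L=\ell+1,\qquad N=(1+3/\eps)\ell^2.
\]
These constants depend only on $d_0$ and $\rho$. By Theorem~\ref{thm:classical}
and Lemma~\ref{lem:sparse}, a.a.s.\ $X$ is $\delta$-hyperbolic and the Cayley
complex satisfies (I) and (S).

Suppose that $d_X(x,y)\geq L$, and fix a geodesic $[x,y]$. Each
$g\in G_{x,y,\rho}$ moves each $z\in[x,y]$ by at most $r$. Indeed, geodesic
quadrilaterals are $2\delta$-slim, so $d_X(z,gz')\leq\rho+2\delta$ for some
$z'\in[x,y]$. Then
\[
 d_X(gz',gz)=d_X(z',z)=|d_X(gx,gz')-d_X(x,z)|\leq2\rho+2\delta,
\]
and so $d_X(z,gz)\leq3\rho+4\delta=r$.

The geodesic $[x,y]$ contains an edge path $\gamma$ of length $\ell$. Let $Y$ be
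the set that Proposition~\ref{prop:trap} gives for $\gamma$. For each
$g\in G_{x,y,\rho}$ the proposition applies to the geodesic $g\gamma$, so there
are edges $e\in\gamma$ and $e'\in Y$ with $ge=e'$. As $G$ permutes the edges
freely, the pair $(e,e')$ determines $g$. Therefore
$|G_{x,y,\rho}|\leq\ell|Y|\leq N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trap}]
We construct $Y$, and then derive a contradiction from a geodesic that avoids it.

\medskip
\noindent{\bf The set $Y$.}
Among all sets of at most $M$ faces, choose a set $F$ that minimises
\[
 \phi(F)=|\gamma\cup E(F)|-\bigl(\tfrac32+\eps\bigr)|F|.
\]
This is possible because $\phi$ takes finitely many values on such sets. Put
$Y=\gamma\cup E(F)$. By (S) and minimality,
\[
 \eps|F|\leq\phi(F)\leq\phi(\emptyset)=\ell.
\]
Thus $|F|\leq\ell/\eps$ and $|Y|\leq\ell+3|F|\leq(1+3/\eps)\ell$.

\medskip
\noindent{\bf A chain $D$ from a geodesic avoiding $Y$.}
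Suppose that $\gamma'$ is a geodesic as in the statement with no edge in $Y$.
Join its endpoints to $u$ and $w$ by edge paths of length at most $r$, and let
$\sigma$ be the sum of these two paths, so that $|\sigma|\leq2r$. The four paths
form a closed path of length at most $2\ell+2r\leq4\ell$. By (I), there is a set
$C$ of at most $4\ell/\eps$ faces with $\partial C=\gamma+\gamma'+\sigma$. Put
\[
 D=C\setminus F,\qquad\tau=\gamma+\partial(C\cap F),
 \qquad\text{so that}\qquad\partial D=\tau+\gamma'+\sigma.
\]
Since $|F\cup D|\leq5\ell/\eps=M$, we have $\phi(F\cup D)\geq\phi(F)$, that is,
\begin{equation}\label{eq:new}
 |E(D)\setminus Y|\geq\bigl(\tfrac32+\eps\bigr)|D|.
\end{equation}

Next, $\partial\tau=\partial\gamma$, so $u$ and $w$ are the only vertices of odd
degree in the finite graph $\tau$. They therefore lie in the same component of
$\tau$, and as $\gamma$ is a geodesic we get $|\tau|\geq\ell=|\gamma'|$. Now
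$\tau$ is contained in $Y$, while $\gamma'$ is disjoint from $Y$, and
$\partial D$ differs from $\tau\sqcup\gamma'$ in at most $2r$ edges. Hence
\begin{equation}\label{eq:boundary}
 |\partial D\cap Y|-|\partial D\setminus Y|\geq-2r
 \qquad\text{and}\qquad|\partial D|\geq2\ell-2r.
\end{equation}

\medskip
\noindent{\bf Conclusion.}
Count the $3|D|$ sides of the faces in $D$. Each edge of $\partial D$ occurs
among them at least once, and each other edge of $E(D)$ occurs at least twice.
Treating the edges outside and inside $Y$ separately, and then using
\eqref{eq:new} and \eqref{eq:boundary}, we find
\[
 3|D|\geq2|E(D)\setminus Y|-|\partial D\setminus Y|+|\partial D\cap Y|
 \geq(3+2\eps)|D|-2r.
\]
So $|D|\leq r/\eps$. But then $2\ell-2r\leq|\partial D|\leq3|D|\leq3r/\eps$,
contrary to the choice of $\ell$.
\end{proof}

\begin{thebibliography}{A{\L}\'S15}

\bibitem[A{\L}\'S15]{ALS15}
S.~Antoniuk, T.~{\L}uczak and J.~\'Swi\c{a}tkowski,
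\emph{Random triangular groups at density $1/3$},
Compos. Math. \textbf{151} (2015), 167--178.

\bibitem[CG19]{CG19}
R.~Coulon and D.~Gruber,
\emph{Small cancellation theory over Burnside groups},
Adv. Math. \textbf{353} (2019), 722--775.

\bibitem[Cou18]{Cou18}
R.~Coulon,
\emph{Infinite periodic groups of even exponents},
arXiv:1810.08372.

\bibitem[DG08]{DG08}
T.~Delzant and M.~Gromov,
\emph{Courbure m\'esoscopique et th\'eorie de la toute petite simplification},
J. Topol. \textbf{1} (2008), 804--836.

\bibitem[DM19]{DM19}
C.~Dru\c{t}u and J.~M. Mackay,
\emph{Random groups, random graphs and eigenvalues of $p$-Laplacians},
Adv. Math. \textbf{341} (2019), 188--254.

\bibitem[GM21]{GM21}
D.~Gruber and J.~M. Mackay,
\emph{Random triangular Burnside groups},
Israel J. Math. \textbf{244} (2021); arXiv:1810.01805.

\bibitem[Gro93]{Gro93}
M.~Gromov,
\emph{Asymptotic invariants of infinite groups},
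Geometric group theory, Vol.~2, London Math. Soc. Lecture Note Ser., vol.~182,
Cambridge Univ. Press, 1993.

\bibitem[Hru93]{Hru93}
E.~Hrushovski,
\emph{A new strongly minimal set},
Ann. Pure Appl. Logic \textbf{62} (1993), 147--166.

\bibitem[KK13]{KK13}
M.~Kotowski and M.~Kotowski,
\emph{Random groups and property (T): \.Zuk's theorem revisited},
J. Lond. Math. Soc. (2) \textbf{88} (2013), 396--416.

\bibitem[Odr21]{Odr21}
T.~Odrzyg\'o\'zd\'z,
\emph{Nonplanar isoperimetric inequality for random groups},
arXiv:2104.13903.

\bibitem[Oll05]{Oll05}
Y.~Ollivier,
\emph{A January 2005 invitation to random groups},
Ensaios Matem\'aticos, vol.~10, Sociedade Brasileira de Matem\'atica, 2005.

\bibitem[Oll07]{Oll07}
Y.~Ollivier,
\emph{Some small cancellation properties of random groups},
Internat. J. Algebra Comput. \textbf{17} (2007), 37--51.

\bibitem[SS88]{SS88}
S.~Shelah and J.~Spencer,
\emph{Zero-one laws for sparse random graphs},
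J. Amer. Math. Soc. \textbf{1} (1988), 97--115.

\bibitem[Tsa24]{Tsa24}
T.-H. Tsai,
\emph{Parallel geodesics and minimal stable length of random groups},
arXiv:2410.07859.

\bibitem[\.Zuk03]{Zuk03}
A.~\.Zuk,
\emph{Property (T) and Kazhdan constants for discrete groups},
Geom. Funct. Anal. \textbf{13} (2003), 643--670.

\end{thebibliography}

\end{document}
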